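# Information recycling near the Helstrom bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver for coherent states can make its guesses as accurate as possible, by minimum-error discrimination (MED), or make some of them certain, by unambiguous discrimination (UD). Information recycling (IR) combines the two by applying MED to the failure states of optimal UD. Here, we show that this receiver loses half of the Helstrom error exponent for every coherent-state constellation, and that a slightly weaker first stage recovers it. Our main result holds for any finite set of pure or finite-rank mixed states, with arbitrary priors: one measurement can flag a fraction $\theta$ of the optimal number of error-free results while its total error probability is at most the Helstrom error divided by $1-\theta$. It also retains at least $(1+\sqrt{1-\theta})/2$ of the optimal probability of correct results. Both factors are optimal for every $\theta$. For phase-symmetric coherent states, we obtain the exact trade-off between error-free rate and error probability over all measurements. The known IR strategy is one endpoint of this curve.

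## I. Introduction

Coherent states carry the information in most optical communication and quantum key distribution systems. Since they overlap, no receiver identifies them perfectly. Minimum-error discrimination (MED) makes the fewest mistakes [1], but generally certifies none of its answers. Unambiguous discrimination (UD) certifies every answer it gives, but sometimes gives none [2].

The two can be concatenated by applying MED to the states left when optimal UD fails. This was done for equidistant states [3], for qutrits [4] and for symmetric qudit states [5], and it has been demonstrated experimentally [6]. The work closest to ours is that of Melo, Bergou and Tacla [7]. They named the strategy *information recycling* (IR) and calculated its probability of correct results and its mutual information for equiprobable phase-symmetric coherent states. Strategies with a fixed rate of inconclusive outcomes also connect MED and UD [5, 8], but their intermediate measurements do not aim to provide error-free answers. Deliberately non-optimal UD has been used to leave information for a later observer [9] and for error-free discrimination of subsets [10]. To our knowledge, none of these works determines how much accuracy must be given up for a prescribed rate of error-free answers.

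In this paper, we answer this question with sharp bounds that need no symmetry, purity or equal priors. We scale the UD operators by a factor $\theta\le1$ and recycle the resulting failure states. The error probability is then at most $1/(1-\theta)$ times the Helstrom value, whatever the number of states and the dimension. For a constellation with minimum distance $d$, recycling after optimal UD has an error of order $e^{-d^2/2}$. Partial recycling lowers it to $O(d^2e^{-d^2})$ while giving up a vanishing fraction of the error-free results.

Section II expresses MED and UD in terms of Gram matrices. In Sec. III, we define partial recycling, prove the general bounds, solve the symmetric case, and treat arbitrary constellations. Section IV contains our conclusions, and three appendices complete the derivations.

## II. Optimal state discrimination

This section collects standard facts [10–12] in the form we need.

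### A. Ensembles and Gram matrices

Consider $N\ge2$ states of finite rank, $\hat\rho_k=\sum_a|\psi_{ka}\rangle\langle\psi_{ka}|$, with priors $\eta_k$. Let $T$ be the matrix with columns $\sqrt{\eta_k}|\psi_{ka}\rangle$. The Gram matrix $G=T^\dagger T$ has unit trace and one block of indices for each $k$. We write $E_k$ for the projector onto block $k$, and define

$$\Delta(X)=\sum_kE_kXE_k,\qquad \|X\|^2=\mathrm{Tr}\,X^\dagger X .$$

For pure states the blocks have size one. The joint probability of the state $k$ and an outcome with operator $\hat\Pi$ is $\mathrm{Tr}(E_kT^\dagger\hat\Pi T)$.

If $H=Y^\dagger Y$, a positive operator-valued measure (POVM) $\{\hat\Pi_j\}$ gives a decomposition

$$H=\sum_jH_j,\qquad H_j=Y^\dagger\hat\Pi_jY\ge0. \tag{1}$$

Every decomposition into positive semidefinite terms arises in this way. To see this, take $\hat\Pi_j=(Y^+)^\dagger H_jY^+$, where $Y^+$ is the pseudoinverse, and add $I-YY^+$ to any one outcome.

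### B. Minimum-error discrimination

For a Gram matrix $H\ge0$ of any trace, the minimum error is

$$\mathcal E(H)=\min\Big\{\sum_k\mathrm{Tr}[(I-E_k)H_k]\;:\;H_k\ge0,\ \sum_kH_k=H\Big\}. \tag{2}$$

The Helstrom values are $P_e^{\rm MED}=\mathcal E(G)$ and $P_c^{\rm MED}=1-P_e^{\rm MED}$. The function $\mathcal E$ is convex, because decompositions can be mixed. It is continuous, because Eq. (1) with $Y=\sqrt H$ expresses it as the minimum of a jointly continuous function over the compact set of POVMs.

If $M\ge E_k$ for every $k$, then

$$\sum_k\mathrm{Tr}[(I-E_k)H_k]-\mathrm{Tr}[H(I-M)]=\sum_k\mathrm{Tr}[(M-E_k)H_k]\ge0, \tag{3}$$

and hence

$$\mathcal E(H)\ge\mathrm{Tr}[H(I-M)]. \tag{4}$$

For $H>0$, both semidefinite programs are strictly feasible, so some $M$ attains equality. We call such an $M$ optimal.

### C. Optimal unambiguous discrimination

A UD measurement has operators $\hat\Pi_k^s\ge0$ with $\sum_k\hat\Pi_k^s\le\hat I$ and $\mathrm{Tr}(\hat\Pi_k^s\hat\rho_l)=0$ for $l\ne k$. The last condition confines $T^\dagger\hat\Pi_k^sT$ to block $k$. Therefore $D=\sum_kT^\dagger\hat\Pi_k^sT$ satisfies

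$$D=\Delta(D),\qquad 0\le D\le G, \tag{5}$$

and the success probability is $\mathrm{Tr}\,D$. By Eq. (1), every matrix obeying Eq. (5) comes from a UD measurement. The optimal success probability is $P_s=\max\mathrm{Tr}\,D$.

## III. Discrimination with partial information recycling

### A. POVM elements and detection probabilities

We call an *IR measurement* any POVM $\{\hat\Pi_k^s,\hat\Pi_k^f\}$ whose $s$ outcomes are unambiguous. Both $(k,s)$ and $(k,f)$ are read as the guess $k$, and the flag $s$ certifies it. Any receiver that always guesses and marks some guesses as certain is of this form.

Given the $s$ operators, the $f$ operators decompose $G-D$, which is the Gram matrix of the unnormalized failure states. The least error probability at error-free rate $p$ is thus

$$P_e(p)=\min\{\mathcal E(G-D):D\text{ obeys Eq. (5)},\ \mathrm{Tr}\,D=p\}. \tag{6}$$

The endpoints are $P_e(0)=P_e^{\rm MED}$ and $P_e(P_s)\equiv P_e^{\rm IR}$. The latter corresponds to the strategy of Ref. [7], which we call full IR.

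In *partial* IR, we replace $\hat\Pi_k^s$ by $\theta\hat\Pi_k^s$, with $0\le\theta\le1$. The failure Kraus operator becomes

$$\hat A^f=\Big(\hat I-\theta\sum_k\hat\Pi_k^s\Big)^{1/2}, \tag{7}$$

and MED follows each failure. The error-free rate is $\theta\,\mathrm{Tr}\,D$ and the error probability is $\mathcal E(G-\theta D)$. This differs from using full IR in a fraction $\theta$ of the rounds and MED in the rest, which gives the error $\theta P_e^{\rm IR}+(1-\theta)P_e^{\rm MED}$.

**Theorem 1.** *For every ensemble and every UD measurement,*

$$\mathcal E(G-\theta D)\le\frac{P_e^{\rm MED}}{1-\theta}\qquad(0\le\theta<1), \tag{8a}$$

$$1-\mathcal E(G-\theta D)\ge\frac{1+\sqrt{1-\theta}}{2}\,P_c^{\rm MED}\qquad(0\le\theta\le1), \tag{8b}$$

$$\mathcal E(G-D)\le4\sqrt{P_e^{\rm MED}}. \tag{8c}$$

*In particular, Eqs. (8a) and (8b) hold with $P_e(\theta P_s)$ in place of $\mathcal E(G-\theta D)$, and Eq. (8c) bounds $P_e^{\rm IR}$. Even for these optimized quantities, the factors in Eqs. (8a) and (8b) cannot be improved for any $\theta$, nor can the power $1/2$ in Eq. (8c).*

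Equation (8a) is the relevant bound for bright signals, and Eq. (8b) for weak ones. We prove Eqs. (8a) and (8c) next, and Eq. (8b) in Appendix A. Sharpness is shown in Secs. III C and III D.

The first bound also holds state by state (Appendix A). Given any POVM with conditional error probabilities $\epsilon_k$, the operators $\theta\hat\Pi_k^s$ can be completed to an IR measurement whose conditional errors are at most $\epsilon_k/(1-\theta)$ for all $k$ simultaneously.

### B. Failure states: Error due to state separation

We remove $D$ from $G$ gradually and control the rate at which the error grows. The following estimate is the central step.

**Lemma.** *Let $H>0$, let $M$ be optimal for $H$, and let $C$ be block diagonal with $0\le C\le H$. Then $J=\mathrm{Tr}[C(M-I)]$ satisfies*

$$0\le J\le\mathcal E(H),\qquad J^2\le\mathcal E(H)\,\mathrm{Tr}\,C. \tag{9}$$

*Proof.* We first recover the known structure of the optimal measurement for linearly independent states [13]. Averaging $M\ge E_k$ over $k$ gives $M\ge I/N$, so $W=M^{-1}$ exists. For an optimal decomposition $\{H_k\}$, equality in Eq. (3) forces $MH_k=E_kH_k$. Together with its adjoint, this gives

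$$MH_kM=E_kH_kE_k\equiv\Lambda_k .$$

Thus $\Lambda=\sum_k\Lambda_k=MHM$ is block diagonal and positive definite.

Substituting $H_k=W\Lambda_kW$ into $MH_k=E_kH_k$ yields $\Lambda_k=E_kW\Lambda_k$. Since $\Lambda_k$ is invertible on its block,

$$\Delta(W)=I. \tag{10}$$

Now $\mathcal E(H)=\mathrm{Tr}\,H-\mathrm{Tr}\,\Lambda=\mathrm{Tr}[\Lambda(W^2-I)]$, and Eq. (10) gives $\mathrm{Tr}[\Lambda(W-I)]=0$. We obtain two expressions for the error,

$$\mathcal E(H)=\mathrm{Tr}[\Lambda(W-I)^2]=\mathrm{Tr}[H(M-I)^2], \tag{11}$$

where the second uses $\Lambda=MHM$.

We now bring in $C$. Put $m=\Delta(M)$. The constraints $M\ge E_k$ imply $m\ge I$, so $J=\mathrm{Tr}[C(m-I)]\ge0$. From $C\le H$ we have $MCM\le\Lambda$. Applying $\Delta$ and dropping the positive terms with $l\neq k$,

$$\Lambda\ge\sum_{k,l}E_kME_l\,C\,E_lME_k\ge mCm. \tag{12}$$

Define

$$X=(M-I)\sqrt C,\qquad Z=(I-W)\,m\sqrt C .$$

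Each has its norm controlled by one of the expressions in Eq. (11). By $C\le H$ and Eq. (12), respectively,

$$\|X\|^2=\mathrm{Tr}[C(M-I)^2]\le\mathcal E(H),\qquad \|Z\|^2=\mathrm{Tr}[mCm\,(W-I)^2]\le\mathcal E(H).$$

Because $mC$ is block diagonal, Eq. (10) gives

$$\mathrm{Tr}\,X^\dagger Z=\mathrm{Tr}[(M+W-2I)\,mC]=\mathrm{Tr}[(m-I)mC]=J+\mathrm{Tr}[(m-I)^2C]\ge J .$$

The Cauchy–Schwarz inequality now yields $J\le\|X\|\,\|Z\|\le\mathcal E(H)$. Applied to $J=\mathrm{Tr}(\sqrt C\,X)$, it yields the second inequality in Eq. (9). ∎

*Proof of Eqs. (8a) and (8c).* Suppose first that $G>0$, and let $f(t)=\mathcal E(G-tD)$. This function is convex and continuous on $[0,1]$, hence absolutely continuous.

For $t<1$, the matrices $H=G-tD\ge(1-t)G>0$ and $C=(1-t)D$ satisfy the hypotheses of the lemma. If $M$ is optimal for this $H$, Eq. (4) gives

$$f(t')\ge f(t)+(t'-t)\,\mathrm{Tr}[D(M-I)]\qquad(0\le t'\le1).$$

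Wherever $f$ is differentiable, we therefore have $(1-t)f'(t)=J$. Since $\mathrm{Tr}\,D\le1$, the lemma implies

$$0\le(1-t)f'\le f,\qquad f'\le\sqrt{\frac{f}{1-t}} \tag{13}$$

almost everywhere.

The first relation says that $(1-t)f(t)$ does not increase, which is Eq. (8a). It also shows that $f$ is either identically zero or everywhere positive. In the latter case, integrating the second relation from $t$ to $1$ gives

$$\sqrt{f(1)}\le\sqrt{f(t)}+\sqrt{1-t}\le\sqrt{\frac{f(0)}{1-t}}+\sqrt{1-t}, \tag{14}$$

and in the former case this is trivial.

If $G$ is singular, apply the argument to $G+\varepsilon I$ and let $\varepsilon\to0$. Equations (8a) and (14) survive by continuity. Finally, setting $1-t=\sqrt{f(0)}$ in Eq. (14) proves Eq. (8c). If $f(0)=0$, let $t\to1$ instead. ∎

### C. Symmetric states: Exact trade-off

Consider equiprobable pure states with overlap matrix $S_{kl}=\langle\psi_k|\psi_l\rangle$. We call them symmetric if every power of $S$ has a constant diagonal. This holds whenever a group of unitaries permutes the states transitively up to phases, as in phase-shift keying and pulse-position modulation. Let $\lambda_j$ be the eigenvalues of $S$, and let $\langle\cdot\rangle$ denote the uniform average over them.

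**Theorem 2.** *For symmetric states, $P_s=\lambda_{\min}$, and the least error probability over all IR measurements is*

$$P_e(p)=1-p-\big\langle\sqrt{\lambda-p}\big\rangle^2,\qquad0\le p\le P_s. \tag{15}$$

*It is attained by partial IR with $\theta=p/P_s$, and it satisfies*

$$\frac{P_e^{\rm MED}}{1-p/\lambda_{\max}}\le P_e(p)\le P_e^{\rm MED}+\sqrt{p\,P_e^{\rm MED}}. \tag{16}$$

*The upper bound is an equality for $N=2$ and $p=P_s$.*

The proof is in Appendix B. For the coherent states $|\alpha_k\rangle=|\alpha\omega^k\rangle$, with $\alpha>0$ and $\omega=e^{2\pi i/N}$, we use the expansion [7, 14]

$$|\alpha_k\rangle=\sum_{j=0}^{N-1}c_j\omega^{kj}|\phi_j\rangle,\qquad c_j^2=\frac1N\sum_{\ell=0}^{N-1}\omega^{-j\ell}e^{\alpha^2(\omega^\ell-1)},$$

where the $|\phi_j\rangle$ are orthonormal. Then $\lambda_j=Nc_j^2$, and

$$P_e(\theta P_s)=1-\theta Nc_{\min}^2-\frac1N\Big(\sum_j\sqrt{c_j^2-\theta c_{\min}^2}\Big)^2. \tag{17}$$

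An optimal receiver has the Kraus operators

$$\hat A^s=\sqrt\theta\sum_j\frac{c_{\min}}{c_j}|\phi_j\rangle\langle\phi_j|,\qquad \hat A^f=\sum_j\sqrt{1-\theta\frac{c_{\min}^2}{c_j^2}}\;|\phi_j\rangle\langle\phi_j|,$$

each followed by a measurement in the basis $|u_k\rangle=N^{-1/2}\sum_j\omega^{kj}|\phi_j\rangle$. Only the coupling to the two-level ancilla differs from that of Ref. [7].

At $\theta=0$, Eq. (17) is the Helstrom bound [15]. At $\theta=1$, it is the result of Ref. [7]. That endpoint is optimal at its own rate, but the curve is vertical there. If $\lambda_{\min}$ has multiplicity $\mu$, lowering $p$ from $P_s$ to $(1-\delta)P_s$ raises the average in Eq. (15) by at least $(\mu/N)\sqrt{\delta P_s}$. Hence

$$P_e^{\rm IR}-P_e\big((1-\delta)P_s\big)\ge\frac{2\mu}{N}\big\langle\sqrt{\lambda-P_s}\big\rangle\sqrt{\delta P_s}-\delta P_s. \tag{18}$$

At every amplitude, giving up a small fraction $\delta$ of the error-free results lowers the error by an amount of order $\sqrt\delta$.

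For $N=3$, the eigenvalues are $\lambda_j=1+2e^{-3\alpha^2/2}\cos(\sqrt3\alpha^2/2-2\pi j/3)$. Substitution in Eq. (15) gives the following values.

| $\alpha^2$ | Strategy | Error-free rate | Error probability |
|---|---|---|---|
| 0.8 | Full IR [7] | 0.435 | 0.193 |
| 0.8 | Partial IR | 0.392 | 0.125 |
| 0.8 | MED | 0 | 0.053 |
| 4 | Full IR [7] | 0.995 | $1.6\times10^{-3}$ |
| 4 | Partial IR | 0.950 | $6.2\times10^{-5}$ |
| 4 | MED | 0 | $3.1\times10^{-6}$ |

Theorem 2 also shows that the two factors in Theorem 1 are sharp. For phase-symmetric coherent states, $S\to I$ as $\alpha\to\infty$, so $\lambda_{\min}/\lambda_{\max}\to1$. Equations (8a) and (16) then give

$$\lim_{\alpha\to\infty}\frac{P_e(\theta P_s)}{P_e^{\rm MED}}=\frac1{1-\theta}\qquad\text{for every }N\ge2\text{ and }\theta<1. \tag{19}$$

For Eq. (8b), take one coherent pulse placed in one of $N$ modes, with $e^{-\alpha^2}=1-1/N$. The eigenvalues are $1/N$, with multiplicity $N-1$, and $N-1+1/N$. As $N\to\infty$, Eq. (15) gives

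$$N\,[1-P_e(\theta P_s)]\to\theta+(1+\sqrt{1-\theta})^2=2(1+\sqrt{1-\theta}).$$

The ratio of this limit to its value at $\theta=0$ is exactly the factor in Eq. (8b).

### D. Arbitrary constellations: Error exponent and information gain

We now take any $N$ distinct coherent states, in any number of modes, with priors at least $\eta>0$. If $d$ is the minimum Euclidean distance between their amplitudes, the largest overlap has modulus $s=e^{-d^2/2}$.

**Theorem 3.** *For every $0\le p\le P_s$,*

$$\eta^2e^{-d^2}\le(1-p)\,P_e(p)\le4(N-1)^2e^{-d^2}. \tag{20}$$

*Moreover, $1-P_s\le(N-1)e^{-d^2/2}$ and $P_e^{\rm MED}\le(N-1)e^{-d^2}$.*

The proof is in Appendix C. For fixed $N$ and priors, Eq. (20) determines the whole trade-off up to constant factors. The error probability times the uncertified fraction is always of the order of the Helstrom error.

At $p=P_s$, combining Theorem 3 with the trivial bound $P_e^{\rm IR}\le1-P_s$ gives

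$$\frac{\eta^2}{N-1}\,e^{-d^2/2}\le P_e^{\rm IR}\le(N-1)\,e^{-d^2/2}. \tag{21}$$

Full IR therefore has exactly half of the Helstrom exponent, which proves that the power in Eq. (8c) is sharp. Random switching between full IR and MED, with any fixed $\theta>0$, has the same defect.

In contrast, for $d>1$, partial IR with $\theta=1-1/d^2$ achieves

$$p=(1-d^{-2})P_s,\qquad P_e\le(N-1)\,d^2e^{-d^2}. \tag{22}$$

Its error-free rate tends to one, and its error exponent is that of MED.

The same improvement appears in the mutual information $H(\mathcal P)-H(\mathcal P|\mathcal M)$ between preparation and outcome. The entropy of a distribution, in bits, is at least one minus its largest probability. Thus $H(\mathcal P|\mathcal M)$ is at least the error probability of the best guess based on $\mathcal M$. By Eq. (21), every measurement with error-free rate $P_s$, however it processes the failure states, has

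$$H(\mathcal P|\mathcal M)\ge\frac{\eta^2}{N-1}\,e^{-d^2/2}.$$

For the receiver of Eq. (22), Fano's inequality gives $H(\mathcal P|\mathcal M)=O(d^4e^{-d^2})$. At large amplitude, it therefore extracts more information than any recycling scheme that begins with optimal UD.

## IV. Conclusion

We have shown that certainty and near-optimal accuracy can be obtained from one measurement on any finite ensemble of finite-rank states. Keeping a fraction $\theta$ of the optimal error-free rate multiplies the Helstrom error by at most $1/(1-\theta)$, and bright phase-symmetric coherent states saturate this factor asymptotically. For symmetric states, we found the exact trade-off and the receivers that attain it. For every coherent-state constellation, weakening the separation stage doubles the error exponent of IR at a vanishing cost in error-free results.

We do not claim that the constant $4$ in Eq. (8c) is optimal; Eq. (16) gives the sharp endpoint bound for symmetric states. Our optimization is over all POVMs, and we have not addressed which parts of the trade-off can be reached with linear optics and photodetection.

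## Appendix A: Correct identifications and conditional errors

To prove Eq. (8b), let $r=\sqrt{1-\theta}$ and define

$$Y_0=\begin{pmatrix}\sqrt{G-D}\\0\end{pmatrix},\qquad Y_1=\begin{pmatrix}0\\\sqrt D\end{pmatrix}.$$

The matrices $Y_0+Y_1$ and $Y_0+rY_1$ have Gram matrices $G$ and $G-\theta D$, respectively. Let $\{R_k\}$ be a minimum-error POVM for $Y_0+Y_1$, and put $U_k=\sqrt{R_k}\,Y_0E_k$ and $V_k=\sqrt{R_k}\,Y_1E_k$. Then

$$\sum_k\|U_k+V_k\|^2=P_c^{\rm MED},\qquad\sum_k\|V_k\|^2\le\mathrm{Tr}\,D .$$

Using the same POVM on $Y_0+rY_1$ and adding the error-free results, we find

$$
\begin{aligned}
1-\mathcal E(G-\theta D)&\ge\sum_k\Big[\|U_k+rV_k\|^2+(1-r^2)\|V_k\|^2\Big]\\
&=\sum_k\Big[\frac{1+r}2\|U_k+V_k\|^2+\frac{1-r}2\|U_k-V_k\|^2\Big]\ge\frac{1+r}2P_c^{\rm MED}.
\end{aligned}
$$

For the state-by-state form of Eq. (8a), fix the operators $\theta\hat\Pi_k^s$. The conditional error vectors $(\epsilon_k')$ of their completions form a compact convex set that does not depend on the priors. For every prior, Eq. (8a) provides a completion with

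$$\sum_k\eta_k\epsilon_k'\le\frac{P_e^{\rm MED}}{1-\theta}\le\sum_k\frac{\eta_k\epsilon_k}{1-\theta}.$$

The minimax theorem, applied to the function $\sum_k\eta_k[\epsilon_k'-\epsilon_k/(1-\theta)]$, gives one completion that works for all priors. Concentrating the prior on each $k$ in turn proves the claim.

## Appendix B: Exact solution for symmetric states

Here $G=S/N$. Every function $g(S)$ is a polynomial in $S$, so all its diagonal entries equal $\langle g(\lambda)\rangle$.

Let $Q$ project onto the eigenspace of $\lambda_{\min}$. Its diagonal entries are $\mu/N$, so $\mathrm{Tr}(QD)\le\mathrm{Tr}(QG)$ gives $\mathrm{Tr}\,D\le\lambda_{\min}$. The choice $D=\lambda_{\min}I/N$ attains this value, in agreement with Ref. [14].

For $D=pI/N$ and $H=(S-pI)/N$, the decomposition $H_k=\sqrt H\,|k\rangle\langle k|\sqrt H$ has the error stated in Eq. (15). For the converse, let $D$ be any matrix obeying Eq. (5) with trace $p$. For $t<p$, define

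$$M=\big\langle\sqrt{\lambda-t}\big\rangle\,(S-tI)^{-1/2}.$$

Since $\langle k|M^{-1}|k\rangle=1$, we have $M\ge|k\rangle\langle k|$ for every $k$. Since $M$ has a constant diagonal, $\mathrm{Tr}(DM)$ depends only on $p$. Equation (4) therefore gives

$$\mathcal E(G-D)\ge1-p-\big\langle\sqrt{\lambda-t}\big\rangle\Big\langle\frac{\lambda-p}{\sqrt{\lambda-t}}\Big\rangle .$$

The limit $t\to p$ proves Eq. (15).

As $\langle\lambda\rangle=1$, Eq. (15) is the variance of $\sqrt{\lambda-p}$:

$$P_e(p)=\frac1{2N^2}\sum_{\lambda_i\ne\lambda_j}\frac{(\lambda_i-\lambda_j)^2}{\big(\sqrt{\lambda_i-p}+\sqrt{\lambda_j-p}\big)^2},$$

where the sum runs over ordered pairs $(i,j)$. The inequality $\lambda_j-p\le(1-p/\lambda_{\max})\lambda_j$ gives the lower bound in Eq. (16). We exclude here the trivial case $S=I$.

For the upper bound, set $x=\sqrt\lambda-\sqrt p\ge0$, whose variance is $v=P_e^{\rm MED}$. For $x>0$, we have $\sqrt{\lambda-p}=x\,g(x)$ with $g(x)=\sqrt{1+2\sqrt p/x}$, which is convex. Jensen's inequality with weights proportional to $x_j$ gives

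$$\big\langle\sqrt{\lambda-p}\big\rangle\ge\langle x\rangle\,g\big(\langle x^2\rangle/\langle x\rangle\big).$$

Using $1-p=\langle x^2\rangle+2\sqrt p\,\langle x\rangle$, we obtain

$$P_e(p)\le v+\frac{2\sqrt p\,\langle x\rangle\,v}{\langle x\rangle^2+v}\le v+\sqrt{pv}.$$

For $N=2$ and $p=P_s$, only one $x_j$ is nonzero and $\langle x\rangle^2=v$, so both steps are equalities.

## Appendix C: Bounds for arbitrary constellations

Let $q=1-p$. For the lower bound in Eq. (20), choose $k,l$ with $|S_{kl}|=s$. Given any IR measurement, let $A=T^\dagger\hat\Pi_k^fT$ and $B=G-D-A$. Both are positive semidefinite, and $G_{kl}=A_{kl}+B_{kl}$. Hence

$$\eta s\le|G_{kl}|\le\sqrt{A_{kk}A_{ll}}+\sqrt{B_{kk}B_{ll}}\le\sqrt{(A_{kk}+B_{ll})(A_{ll}+B_{kk})}.$$

The first factor under the root is at most $\mathrm{Tr}(G-D)=q$. The second is the probability of two disjoint error events, so it is at most the error probability. This proves the lower bound.

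For the upper bound, $D=\lambda_{\min}(S)\,\mathrm{diag}(\eta_k)$ obeys Eq. (5). Gershgorin's theorem then gives $1-P_s\le(N-1)s$. Also $P_s>0$, since distinct coherent states are linearly independent.

Next we use the square-root measurement estimate of Ref. [16]. The square-root measurement built with equal weights identifies state $k$ with probability $(\sqrt S)_{kk}^2$. Since $\sqrt x\ge(3x-x^2)/2$ for $x\ge0$,

$$1-(\sqrt S)_{kk}^2\le2\big[1-(\sqrt S)_{kk}\big]\le\sum_{l\ne k}|S_{kl}|^2 .$$

Therefore $P_e^{\rm MED}\le(N-1)s^2$ for all priors.

If $q\ge2(N-1)s$, then $\theta=p/P_s$ satisfies

$$1-\theta\ge P_s-p=q-(1-P_s)\ge q/2 ,$$

and Eq. (8a) gives $qP_e(p)\le2(N-1)s^2$. If $q<2(N-1)s$, we use the fact that errors occur only among the uncertified outcomes, so $qP_e(p)\le q^2\le4(N-1)^2s^2$. This completes the proof of Theorem 3.
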